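\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\pr}{\mathsf{P}}
\newcommand{\ex}{\mathsf{E}}
\newcommand{\al}{\alpha}
\newcommand{\tw}{\widetilde w}
\def\pol{\texttt{Poly}(\alpha)}
\def\br{\texttt{Branch}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Branching Voting Rules]{Branching Voting Rules:\\ Unpredictable Proof of Stake up to One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a Proof of Stake (PoS) blockchain redraws its lottery at every block, dishonest bidders can try their luck on all blocks at no cost, and the longest-chain rule tolerates a dishonest share of only $1/(1+e)$. We show that the whole gap to $1/2$ can be recovered, and we determine the price. We introduce voting rules under which honest bidders extend $k$ blocks per round, and prove that they withstand every attack by a share of at most $1/2-C/k$. The failure probability decays exponentially, on a time scale polynomial in $k$. The rules use no random beacon, delay function or committee, and a variant works when the online stake is unknown. Conversely, every rule that extends $k$ blocks per block of the ledger, and compares chains by their lottery tickets, is broken by a share of $1/2-c/k$. We also show that slowing down the lottery helps the attacker: with fixed shares, the polynomial voting rule of exponent $\al$ is broken by any share above $(1+\al)/(1+\al+e^{1+\al})$.
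\end{abstract}
\maketitle

\section{Introduction}

A voting rule for a decentralized system is judged first by the size of the dishonest coalition that it can survive. The benchmark is the Proof of Work protocol of \cite{Naka08}. It tolerates any coalition with less than half of the computing power, provided blocks are infrequent relative to the network delay. It is also unpredictable: the winners of future blocks are not known, so they cannot be bribed in advance.

In a PoS protocol the right to add a block is drawn by a lottery, in which each bidder's chance is proportional to its share of the stake. Entering a lottery costs nothing. This leaves the designer with a dilemma, formalized by \cite{BC19}.
\begin{itemize}[itemsep=3pt]
\item One random seed may serve for many blocks, as in \cite{DGKR18}. A dishonest share close to $1/2$ is then tolerated, but bidders learn far ahead when they will win.
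\item Each block may supply a new seed. The bidders then cannot see past the next block, but a coalition can enter the lotteries of all blocks at once and keep its luckiest chain. This \emph{Nothing at Stake} attack multiplies its voting power by $e$ (\cite{FZ18}), and the security threshold of the longest-chain rule falls to $1/(1+e)\approx 0.27$ (\cite{BD19,DK20}).
\end{itemize}

Several ways out have been proposed. \cite{BD19} renew the seed every $c$ blocks, which gives a threshold of $1/2-\Theta(\sqrt{\log c/c})$ and lets bidders predict $c$ blocks ahead. \cite{DKT21} hide these predictions behind verifiable delay functions, at the cost of an assumption on the speed of the adversary's hardware. \cite{TY22}, whose paper is our starting point, suggest slowing down the vote. Their $\pol$ rule divides every voting power by $N_t^\al$, where $N_t$ is the volume of stakes. They name Nothing at Stake as a main motivation, but their analysis does not include an attacker.

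Another proposal is to let the honest bidders extend several blocks too. For proofs of space, \cite{CP19} obtain chain growth and chain quality in this way when $61.5\%$ of the resource is honest, but not agreement on a common prefix. Agreement is a real difficulty, since honest bidders now help to keep rival forks alive; \cite{BD19} exploit this in attacks on the earlier greedy PoS rules. More recently, \cite{FK25} prove that $73\%$ honest stake is necessary when one chain is extended, and give rules extending several chains for which they report security with, for example, $57\%$. We know of no earlier proof that this approach can reach $1/2$, and of no lower bound on the number of blocks that must be extended to get close.

This paper answers both questions. Say that a rule has \emph{overhead} $k$ if the honest bidders extend $k$ blocks for each block that enters the ledger. Consider the rules that draw a new lottery at every block and compare chains by their tickets, and let $\beta^*(k)$ be the supremum of the dishonest shares tolerated with overhead $k$. Our main result (Corollary \ref{cor:main}) is
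\begin{equation}\label{eq:main}
\frac12-\frac Ck\;\le\;\beta^*(k)\;\le\;\frac12-\frac1{2000k}.
\end{equation}

The left inequality is attained by an explicit rule, which we call $\br(k)$. It is secure against all attacks, with rounds no longer than the network delay, and the probability that $m$ rounds fail to settle the ledger is exponentially small in $m$ (Theorem \ref{thm:sec}). The same theorem covers honest bidders who go offline in unknown numbers (Corollary \ref{cor:sec}).

The right inequality holds however the rule chooses the blocks to extend, and whatever function of the tickets it uses to compare chains (Theorem \ref{thm:low}). The attacker forges a chain that is statistically like the honest one. The same method shows that no slow-down improves on $1/(1+e)$, and that $\pol$ with $\al>0$ does strictly worse (Proposition \ref{prop:poly}).

Both sides of \eqref{eq:main} come down to searching a branching random walk on a budget. Keeping only the best $k$ particles usually costs a speed of order $(\log k)^{-2}$ (\cite{BG10}), which would make the overhead superpolynomial. But \cite{Pem09} showed that the cost is of order $1/k$ on a binary tree with critical Bernoulli weights. We borrow this idea, and give tickets a weight that is flat up to the critical point. The two main tasks are then to force agreement in the presence of an adversary, and to prove that no other way of valuing chains does better.

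Section \ref{sc2} defines the branching rules and proves their security. Section \ref{sc3} treats general rules and the application to $\pol$. Section \ref{sc4} concludes, and the Appendix computes the overhead of $\br(k)$.

\section{The $\br(k)$ Voting Model}\label{sc2}

We first describe the lottery, the adversary and the rule, and then study the processes that they generate. We write $[k]=\{1,\dots,k\}$ and $x_+=\max(x,0)$. Throughout this section $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant.

There are finitely many bidders, with fixed shares $\pi_i$ that sum to one. Blocks form a tree rooted at a genesis block. For each bidder $i$ and block $b$, the \emph{tickets} of $i$ on $b$ form a Poisson process of intensity $\pi_i$ on $(0,\infty)$, independently over the pairs $(i,b)$. Only $i$ can compute these tickets, and anyone can verify a ticket that $i$ shows. A ticket on $b$ defines a child of $b$, whose lottery can be evaluated only once that ticket is known. This is the usual idealization of a verifiable random function with keys fixed at genesis. In particular, a ticket is valid on a single parent, so the prediction window in the sense of \cite{BD19} is one block.

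Time runs in rounds $t=1,2,\dots$. An \emph{adversary} controls a fixed set of bidders of total share $\beta$. It may examine its own tickets on any number of blocks, including blocks of future rounds. It may withhold blocks, or show them to some honest bidders only. It breaks all ties, and it chooses which honest bidders are online in each round. A block broadcast by an honest bidder reaches every honest bidder, along with its ancestors, before that bidder acts in a later round.

The rule depends on $k$ and on a finite set $\Lambda\subset(0,1]$ of \emph{scales}, with $\sum_{\sigma\in\Lambda}1/\sigma\le k$. A scale is a guess at the honest online share. We denote the rule by $\br(k,\Lambda)$, and by $\br(k)$ in the main case $\Lambda=\{1/2\}$. Let
\begin{equation}\label{eq:f}
f(x)=\begin{cases}k^{31}, & 0<x\le k^{-32},\\ 1, & k^{-32}<x\le 1+1/k,\\ (k(x-1))^{-2}, & 1+1/k<x\le 2,\end{cases}
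\qquad\text{so that}\quad \int_0^2 f\le 1+\frac3k .
\end{equation}
Every block has a round, a scale and a weight. The genesis block has round $0$, an arbitrary scale and weight $1$. A block $b$ of round $t-1$, scale $\sigma$ and weight $w(b)$ has two kinds of children in round $t$.
\begin{itemize}[itemsep=3pt]
\item Each ticket $u\le 2/\sigma$ on $b$ gives a child of scale $\sigma$ and weight $w(b)\,\sigma f(\sigma u)$. The ticket is a \emph{jackpot} if $\sigma u\le k^{-32}$.
\item For each scale in $\Lambda$ there are $k$ \emph{empty} children of that scale, with weight $w(b)/k^2$. They need no ticket and are known to whoever knows $b$. Each has its own lottery.
\end{itemize}
In round $t$, an online honest bidder \emph{selects}, for each scale, the $k$ heaviest blocks of round $t-1$ that it knows. (In round $1$ there is only the genesis block.) It broadcasts all the children given by its tickets on these blocks. It \emph{adopts} as its ledger the chain leading to its heaviest selected block.

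We call the genesis block and the children so broadcast \emph{honest}. A set $I$ of consecutive rounds is \emph{settled} if some honest block created during $I$ lies on every chain adopted by an honest bidder after $I$. A rule is \emph{secure} if the probability that $I$ is not settled tends to zero as $|I|\to\infty$, uniformly in $I$ and in the adversary's strategy.

Settlement gives both consistency and liveness. As in \cite{CP19}, transactions are kept in signed payloads that do not affect the lotteries, and each payload commits to the earlier payloads of its chain. The adversary may sign many payloads for one ticket; these count as one block. An honest bidder signs just one, containing all pending transactions. So if $I$ is settled, all later ledgers agree up to an honest block of $I$, and contain the transactions pending when $I$ began.

For the rest of this section we assume that some $\lambda\in\Lambda$ satisfies
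\begin{equation}\label{eq:cond}
\text{(a) the honest online share is always at least }\lambda,\qquad
\text{(b) }\ \beta\le\lambda-\frac{3003+|\Lambda|}{k}.
\end{equation}
Put $a=\lambda e^{-3000/k}$, so that $1\le 1/a\le 2k$. For a block $b$ of round $t$, let $\tw(b)=w(b)/a^t$.

Following \cite{BD19} and \cite{DK20}, we group blocks by their last honest ancestor. The \emph{private tree} of an honest block $g$ consists of $g$ and all blocks that can be reached from $g$ by the adversary's tickets and by empty steps. Its \emph{mark} is
\[
M(g)=\sup\{\tw(b)/\tw(g): b\text{ in the private tree of }g\}\ge1 .
\]

It is convenient to draw all the randomness in advance. Let $\xi_0$ be the private tree of the genesis block. For $t\ge1$, let $\xi_t$ consist of independent unit Poisson processes $\Pi_{t,\sigma,j}$ on $[0,1]\times(0,2/\sigma]$, for $\sigma\in\Lambda$ and $j\in[k]$, where each point carries an independent copy of the private tree of a block of scale $\sigma$. Take the $\xi_t$ independent. Let $M_t$ be the largest mark in $\xi_t$, or $1$ if there is none.

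\begin{proposition}\label{prop:env}
For every strategy of the adversary, the execution can be constructed from $(\xi_t,\,t\ge0)$ so that the following hold.
\begin{itemize}
\item[(i)] The honest blocks of round $t\ge1$ correspond to distinct points $(z,u)$ of $\xi_t$. Each has the scale, the ticket $u$ and the private tree of its point.
\item[(ii)] For $t\ge2$, each $(z,u)\in\Pi_{t,\lambda,j}$ with $z\le\lambda$ gives an honest block, whose parent is the $j$th heaviest block of scale $\lambda$ selected by some honest bidder.
\end{itemize}
Moreover, each mark $M$ satisfies $\pr(M>y)\le1/y$, and $\pr(M_t>y)\le 2k^2/y$.
\end{proposition}

\begin{proof}
Condition on the past before the lotteries of round $t$, including the whole private trees of the existing honest blocks. The online bidders and their selections are then determined. Their tickets on the selected blocks have not been examined, and neither have the private trees of the resulting children. Assign to the online honest bidders adjacent intervals of lengths $\pi_i$, starting at $0$. As the tickets of bidder $i$ on its $j$th block of scale $\sigma$, use the points of $\Pi_{t,\sigma,j}$ over its interval. This has the correct conditional law. The intervals cover $[0,\lambda]$ by \eqref{eq:cond}(a), and for $t\ge 2$ the empty children ensure that $k$ blocks of each scale are selected. This proves (i) and (ii).

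In a private tree, the expected total weight of the children of $b$ is $w(b)$ times
\[
\beta\int_0^2 f+\frac{|\Lambda|}{k}\le\lambda-\frac{3000}{k}\le a,
\]
by \eqref{eq:cond}(b). Hence the sum of $\tw$ over a generation is a nonnegative supermartingale, and the maximal inequality gives $\pr(M>y)\le 1/y$. Finally, the expected number of points in $\xi_t$ is $k\sum_\sigma 2/\sigma\le2k^2$.
\end{proof}

The law of $(\xi_t)$ does not involve the adversary. We will find an event, defined by $(\xi_t)$ alone, that forces settlement whatever the adversary does.

\subsection{The weight of the public blocks}

A block is \emph{public} if it is honest, or is reached from an honest block by empty steps. All honest bidders know the public blocks of round $t$ when they act in round $t+1$. We bound the weights of these blocks from below by a system of $k$ particles $y_1\ge\dots\ge y_k>0$.

One step of the system uses independent unit Poisson processes $P_1,\dots,P_k$ on $(0,2]$. The new particles are the $k$ largest among
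\[
y_j\min(f(x),1)\quad(j\in[k],\ x\in P_j),\qquad\text{and $k$ copies of } y_1/k^2 .
\]
Round $t$ supplies such processes, namely $P_j=\{\lambda u:(z,u)\in\Pi_{t,\lambda,j},\,z\le\lambda\}$. For $0\le s<t$, start from $(1,\dots,1)$ and perform the $t-s-1$ steps of rounds $s+2,\dots,t$. Let $Y_{s,t}$ be the largest resulting particle, and set
\[
G_{s,t}=k^{-2}e^{3000(t-s-1)/k}\,Y_{s,t}.
\]

\begin{proposition}[Growth of the public weight]\label{prop:grow}
Let $0\le s<t$.
\begin{itemize}
\item[(i)] For every public block $g$ of round $s$, there is a public block $b$ of round $t$ and scale $\lambda$ with $\tw(b)\ge\tw(g)\,G_{s,t}$.
\item[(ii)] $\ex\, G_{s,t}^{-1/2}\le16k\,e^{-60(t-s-1)/k}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We claim that the $j$th heaviest public block of round $t$ and scale $\lambda$ has weight at least $w(g)k^{-2}\lambda^{t-s-1}y_j$, where $(y_j)$ are the particles after round $t$. For $t=s+1$, use the empty children of $g$. If the claim holds in round $t$, then the $j$th block of scale $\lambda$ selected by any honest bidder in round $t+1$ obeys the same bound, whatever else that bidder has been shown. By Proposition \ref{prop:env}(ii), each $x\in P_j$ gives a distinct public block, with $\lambda f(x)$ times the weight of such a parent. The heaviest public block also has $k$ empty children of scale $\lambda$, with $k^{-2}\ge\lambda k^{-2}$ times its weight. This gives the claim in round $t+1$. Now take $j=1$ and use $a\le1$.

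(ii) It suffices to show that $\ex\, y_1^{-1/2}\le16e^{1440n/k}$ after $n$ steps. For $\ell\ge0$, let $D_\ell$ be the number of particles smaller than $4^{-\ell}$, and let
\[
\Phi=1+\sum_{\ell\ge0}2^\ell(D_\ell/k)^4,\qquad \ell_*=\min\{\ell\ge0: D_\ell\le k/2\}.
\]
The terms with $\ell<\ell_*$ give $2^{\ell_*}\le16\Phi$. Since $y_1\ge4^{-\ell_*}$, we get $y_1^{-1/2}\le16\Phi$. Initially $\Phi=1$. Writing primes for the values after one step from a given state, we need only prove
\begin{equation}\label{eq:drift}
\ex\,\Phi'-\Phi\le 90\cdot2^{\ell_*}/k,
\end{equation}
because the right side is at most $1440\,\Phi/k$.

If $\ell=\ell_*+i$ with $2^i\ge k$, then $y_1/k^2\ge4^{-\ell}$, so $D'_\ell=0$. For the other levels, put $c=0$ if $\ell<\ell_*$, and $c=2^{i-1}$ if $\ell=\ell_*+i$ with $1\le2^i<k$. Each of the $k-D_\ell$ particles of size at least $4^{-\ell}$ has an offspring of size at least $4^{-\ell}$ for each of its points in $(0,1]$. When $\ell=\ell_*+i$, at least $k/2$ of them have size at least $4^{-\ell_*}$, and for these the points in $(1,1+2^i/k]$ serve as well. Therefore $D'_\ell$ is stochastically at most $(k-Z)_+$, where $Z$ is Poisson with mean $v=k-D_\ell+c\le3k/2$.

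Let $d=(D_\ell-c)_+$. Then $(k-Z)_+\le|d+v-Z|$, and the central moments of $Z$ give
\[
\ex\,(D'_\ell)^4\le d^4+6d^2v-4dv+v+3v^2\le d^4+9kd^2+9k^2 .
\]
For $\ell<\ell_*$ this yields $\ex(D'_\ell)^4-D_\ell^4\le18k^3$. For $\ell=\ell_*+i$ we use $D_\ell^4\ge d^4+4cd^3$ to get
\[
\ex\,(D'_\ell)^4-D_\ell^4\le\max_{d\ge0}\,(9kd^2-4cd^3)+9k^2=27k^3\,4^{-i}+9k^2 .
\]
Multiply by $2^\ell/k^4$ and sum over $\ell$. The result is at most $2^{\ell_*}(18+54+18)/k$, which is \eqref{eq:drift}.
\end{proof}

Thus $k$ particles lose only $\mathcal O(1/k)$ of logarithmic weight per round. The flat part of $f$ makes the heavy particles a nearly critical branching process, which needs about $k$ rounds to lose half of its population. The polynomial tail of $f$ replaces the lost particles in that time, at a bounded cost in weight.

\subsection{Settlement}

Growth alone does not give agreement, since two forks of similar weight may both be selected for a long time. The jackpots remove such forks.

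For $s<t$, call the interval $J=[s,t]$ of rounds \emph{bad} if $M_s>k^7G_{s,t}$. This event depends only on $(\xi_r,\,r\in J)$. The variables $M_s$ and $G_{s,t}$ are independent, and $\ex\sqrt{M_s}\le\int_0^\infty\min(1,2k^2/y^2)\,dy\le3k$. By Markov's inequality and Proposition \ref{prop:grow}(ii), with $|J|=t-s+1$,
\begin{equation}\label{eq:bad}
\pr(J\text{ is bad})\le48k^{-3/2}e^{-60(|J|-2)/k}\le50k^{-3/2}e^{-2|J|/k}.
\end{equation}
In particular, a given round starts a bad interval with probability at most $25k^{-1/2}$, and the same holds for ending one.

Call round $t$ \emph{quiet} if $M_t\le k^3$ and no point of $\xi_t$ is a jackpot. Call it \emph{lucky} if $M_t\le k^3$ and exactly one point $(z,u)$ of $\xi_t$ is a jackpot, and this point lies in $\Pi_{t,\lambda,1}$ and has $z\le\lambda$. A round $\tau\ge2$ is a \emph{sweep} if it is lucky, the rounds $\tau\pm1$ are quiet, no bad interval ends at $\tau-1$, and no bad interval starts at $\tau+1$.

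\begin{lemma}\label{lem:sweep}
Let $\tau$ be a sweep, and let $h$ be the honest block given by its jackpot. Then every selected block whose round is at least $\tau+1$ descends from $h$.
\end{lemma}

\begin{proof}
Call a block a \emph{rival} if it is neither $h$ nor a descendant of $h$. Let $R_s$ be the maximum of $\tw(g)M(g)$ over the honest rivals $g$ of rounds at most $s$. Every rival that lies in the private tree of an honest block of round at most $s$ has $\tw\le R_s$. Put $R=R_{\tau-2}$.

If $g$ is honest and has round $s\le\tau-2$, then $[s,\tau-1]$ is not bad, so $G_{s,\tau-1}\ge k^{-7}M(g)$. By Proposition \ref{prop:grow}(i), some public block of round $\tau-1$ and scale $\lambda$ has $\tw\ge k^{-7}R$. The parent of $h$ is at least as heavy, and $\lambda\ge a$. Hence
\[
\tw(h)\ge k^{24}R .
\]

An empty child of $h$ has $\tw\ge k^{-2}\tw(h)$. Since no bad interval starts at $\tau+1$, we have $G_{\tau+1,t}\ge k^{-7}$ for all $t\ge\tau+2$. So every round $t\ge\tau$ has a public block with $\tw\ge k^{-9}\tw(h)$. That block has $k$ empty children of each scale. Consequently, every selected block $b$ of round at least $\tau+1$ satisfies
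\begin{equation}\label{eq:sel}
\tw(b)\ge k^{-11}\tw(h)\ge k^{13}R .
\end{equation}

On the other hand, let $g$ be an honest rival of round $s\in\{\tau-1,\tau,\tau+1\}$. Its parent is a rival and its ticket is not a jackpot, so $\tw(g)\le R_{s-1}/a\le2kR_{s-1}$. As $M(g)\le k^3$, we get $R_s\le2k^4R_{s-1}$, and so
\begin{equation}\label{eq:riv}
R_{\tau+1}\le8k^{12}R<k^{13}R .
\end{equation}

Suppose that some rival of round at least $\tau+1$ is selected, and take one of the smallest round. By \eqref{eq:sel} and \eqref{eq:riv}, it lies in the private tree of an honest rival $g$ of round at least $\tau+2$. The parent of $g$ is then an earlier selected rival of round at least $\tau+1$, a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}[Security against all attacks]\label{thm:sec}
Let $k\ge k_0$ and assume \eqref{eq:cond}. Under the $\br(k,\Lambda)$ rule, for every strategy of the adversary and every set $I$ of $m$ consecutive rounds,
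\[
\pr(I\text{ is not settled})\le3\exp(-m/k^{33}).
\]
\end{theorem}

\begin{proof}
The expected number of jackpot points in $\xi_t$ is at most $k^{-30}$, and that of points with mark above $k^3$ is at most $2/k$. So a round is quiet with probability at least $1-3/k$. It is lucky with probability
\[
p=k^{-32}\,\pr(M\le k^3)\,\pr(\text{quiet})\ge k^{-32}/2,
\]
where $M$ is the mark of a block of scale $\lambda$. Let $L=\lceil1/p\rceil$ and $n=\lfloor m/(3L)\rfloor$. We may assume $n\ge1$. Cut the first $3Ln$ rounds of $I$ into $n$ windows of length $3L$.

Call a window $V$ \emph{promising} if its middle third contains a lucky round $\tau$ such that $\tau\pm1$ are quiet, and no bad interval contained in $V$ ends at $\tau-1$ or starts at $\tau+1$. These events are independent for different windows. The conditions on $\tau$, other than being lucky, do not involve $\xi_\tau$. Hence
\[
\pr(V\text{ is promising})\ge1-(1-p)^L-Lp\,(6/k+50k^{-1/2})\ge1/2 .
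\]
By Hoeffding's inequality, at least $n/4$ windows are promising, except with probability at most $e^{-n/8}$.

Suppose that this is so and that $I$ is not settled. By Lemma \ref{lem:sweep}, no middle third contains a sweep. So in each promising window, the first or the last third is contained in a bad interval. We obtain finitely many bad intervals of length at least $L$, each meeting a window, whose union has at least $Ln/4$ rounds. Take a minimal subfamily with the same union and order it from left to right. Its odd members are disjoint, and so are its even members. Thus some disjoint family of these bad intervals has total length at least $Ln/8$.

Disjoint intervals are bad independently. Let $J$ range over the intervals of length at least $L$ that meet a window. By a union bound and \eqref{eq:bad}, such a family exists with probability at most
\[
e^{-Ln/(8k)}\prod_J\Big(1+e^{|J|/k}\,\pr(J\text{ is bad})\Big)
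\le\exp\Big(-\frac{Ln}{8k}+\sum_{\ell\ge L}(3Ln+\ell)e^{-\ell/k}\Big)\le e^{-n},
\]
since $L\ge k^{32}$. The total failure probability is at most $2e^{-n/8}\le3e^{-m/(24L)}$, and $24L\le k^{33}$.
\end{proof}

\begin{corollary}\label{cor:sec}
Let $0<\varepsilon<1/2$.
\begin{itemize}
\item[(i)] If the honest bidders are online, then $\br(k)$ with $k=\mathcal O(1/\varepsilon)$ is secure for all $\beta\le1/2-\varepsilon$.
\item[(ii)] There is a single rule, with $\mathcal O(\varepsilon^{-3})$ selected blocks per bidder and round, that is secure for every $\beta$ as long as the honest online share stays at least $\beta+\varepsilon$.
\end{itemize}
In both cases, $\varepsilon^{-\mathcal O(1)}\log(3/\delta)$ consecutive rounds are settled with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
For (i), take $\lambda=1/2$ and $k=\max(k_0,\lceil3004/\varepsilon\rceil)$. For (ii), take $n=\lceil2/\varepsilon\rceil$, $\Lambda=\{1/n,2/n,\dots,1\}$ and $k=\max(k_0,n(3003+n))$. The largest $\lambda\in\Lambda$ with $\lambda\le\beta+\varepsilon$ satisfies $\lambda\ge\beta+1/n$, so \eqref{eq:cond} holds.
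\end{proof}

Under $\br(k)$ the honest bidders broadcast at most $4k$ blocks per round on average, even when attacked. This number depends neither on the number of bidders nor on $\delta$. In contrast, committee protocols such as that of \cite{Alg17} use committees that grow with $\log(1/\delta)$. The constants and exponents above were chosen to keep the proof short, and they are far too large for practical use.

\section{Limits of General Rules, with an Application to $\pol$}\label{sc3}

We now show that the order $1/k$ cannot be improved. The lottery is as before, except that tickets may lie in any nonatomic $\sigma$-finite standard measure space. A ticket can thus include a time stamp, or a list of preceding empty steps. Such a space is isomorphic to an interval with Lebesgue measure, so we keep the notation $du$. A block is identified with its sequence of tickets $x=(x_1,\dots,x_n)$. We write $|x|=n$ and $x_{\le j}=(x_1,\dots,x_j)$. The honest bidders are all online, and we rescale so that their tickets have total intensity $1$. The adversary's tickets then have intensity $r=\beta/(1-\beta)$.

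Consider a run in which the adversary is silent. The honest bidders \emph{open} blocks one after another, beginning with the genesis block. Opening a known block reveals all the honest tickets on it. The next block to open may depend on everything revealed so far and on independent randomness. At a given deadline they adopt a finite chain $X$. Let $Q_j$ be the number of openings up to the one that reveals $X_{\le j}$.
\begin{itemize}[itemsep=3pt]
\item The rule has \emph{overhead} at most $k\ge1$ if there is $j_0\ge 0$ such that, for every deadline,
\begin{equation}\label{eq:over}
\pr\big(Q_j\le k(j+j_0)\text{ for all }j\le|X|\big)\ge1/2 .
\end{equation}
\item The rule is \emph{anonymous} if the choice between two chains depends only on their tickets and the time. Precisely, at each deadline there is a measurable relation $\succeq$, with $x\succeq x'$ or $x'\succeq x$ for every pair, such that a bidder holding $x$ can be made to adopt $x'$ whenever $x'\succeq x$.
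\end{itemize}
Any rule that maximizes a function of the tickets, with adversarial tie-breaking, is anonymous. This includes the longest-chain rule and $\br(k)$.

\subsection{Forging a chain}

Let $P$ be a probability law on finite sequences, with density $g$ with respect to Lebesgue measure on each length. Its \emph{prefix density} is $\rho(x)=\sum_{n\ge0}\int g(x,y_1,\dots,y_n)\,dy$. Thus $\rho(\emptyset)=1$ and $\int\rho(x,u)\,du\le\rho(x)$. Define
\[
S(x)=\sum_{j=0}^{|x|}r^{-j}\rho(x_{\le j}).
\]
The next lemma is a version of the size-biasing argument of \cite{LPP95}.

\begin{lemma}\label{lem:forge}
Using its own tickets only, the adversary can either give up or produce a chain $X'$, in such a way that $\pr(X'\in A)\ge\int_A S(x)^{-1}P(dx)$ for every measurable $A$.
\end{lemma}

\begin{proof}
Let $W=\sum_v r^{-|v|}g(v)$, where $v$ ranges over the adversary's chains from genesis. Then $\ex W=1$. If $W=0$, give up. Otherwise choose $v$ with probability $r^{-|v|}g(v)/W$. The Mecke formula (\citealp[Theorem 4.1]{LP17}) computes the mean of a sum over a Poisson process by adding a point to the process and integrating over that point. Applied once in each generation, it gives
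\[
\pr(X'\in A)=\int_A\ex(1/W^x)\,P(dx).
\]
Here $W^x$ is the sum $W$ for the tree in which the chain $x$ has been planted, each of its blocks also having ordinary Poisson offspring. The chains whose last planted block is $x_{\le j}$ contribute $r^{-j}\rho(x_{\le j})$ to $\ex W^x$. So $\ex W^x=S(x)$, and Jensen's inequality completes the proof.
\end{proof}

We apply this to the law $P$ of the honest chain $X$. It has a density, since $\pr(X\in A)$ is at most the expected number of honest chains in $A$, which is the Lebesgue measure of $A$. The next lemma shows that a chain found with few openings has an exponentially small prefix density.

\begin{lemma}\label{lem:ent}
Let $0<\eta\le1/4$. With probability at least $3/4$,
\[
\rho(X_{\le j})\le16\exp(-\eta j+100\eta^2Q_j)\qquad\text{for all }1\le j\le|X|.
\]
\end{lemma}

\begin{proof}
Give a block $v$ the value $z(v)=(e^{\eta|v|}\rho(v))^{1/(1-\eta)}$. Let $Z_q$ be the total value of the blocks that are revealed but not opened after $q$ openings, so that $Z_0=1$. Keep $Z_q$ constant once the openings stop. We claim that $e^{-50\eta^2q}\sqrt{Z_q}$ is a supermartingale.

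Condition on the past and on the block $v$ to be opened next. The case $Z_q=0$ is trivial. Otherwise $Z_{q+1}/Z_q=1-s+Y$, where $s=z(v)/Z_q$ and $Y=\sum_u z(v,u)/Z_q$, the sum being over a unit Poisson process. For $y\ge0$, the weighted AM--GM inequality gives $1+y/2\ge(y/(2\eta))^\eta$, and hence
\[
1-e^{-y}\le\frac y{1+y/2}\le(2\eta)^\eta y^{1-\eta}.
\]
Also $\int z(v,u)^{1-\eta}du\le e^\eta z(v)^{1-\eta}$. So for $\theta>0$,
\[
-\log\ex\, e^{-\theta Y}=\int\big(1-e^{-\theta z(v,u)/Z_q}\big)du\le(2e\eta)^\eta(\theta s)^{1-\eta}.
\]
Now use $\sqrt x=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\theta x})\theta^{-3/2}d\theta$, and $1-e^{-y}\le y$ for all real $y$. We obtain
\begin{align*}
\ex\sqrt{1-s+Y}-1&=\frac1{2\sqrt\pi}\int_0^\infty e^{-\theta}\big(1-e^{\theta s}\,\ex\, e^{-\theta Y}\big)\theta^{-3/2}d\theta\\
&\le\frac1{2\sqrt\pi}\int_0^\infty e^{-\theta}\big((2e\eta)^\eta(\theta s)^{1-\eta}-\theta s\big)\theta^{-3/2}d\theta\\
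&=\frac12\Big((2e\eta)^\eta\,\frac{\Gamma(1/2-\eta)}{\Gamma(1/2)}\,s^{1-\eta}-s\Big).
\end{align*}
By log-convexity, $\Gamma(1/2-\eta)/\Gamma(1/2)\le(\Gamma(1/4)/\Gamma(1/2))^{4\eta}\le18^\eta$. As $36e<100$, the last line is at most $\frac12((100\eta)^\eta s^{1-\eta}-s)$. By AM--GM again, this is at most $50\eta^2$, which proves the claim.

By the maximal inequality, with probability at least $3/4$ we have $Z_q\le16e^{100\eta^2q}$ for all $q$. The block $X_{\le j}$ is counted in $Z_{Q_j}$. So on this event $e^{\eta j}\rho(X_{\le j})\le Z_{Q_j}^{1-\eta}\le16e^{100\eta^2Q_j}$.
\end{proof}

\begin{theorem}[The overhead is necessary]\label{thm:low}
Consider an anonymous rule with overhead at most $k$, and let $r>e^{-1/(400k)}$. There is $\delta>0$ such that, for every deadline, with probability at least $\delta$ the adversary can replace $X$ by a chain that contains no honest ticket. In particular, the rule is not secure.
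\end{theorem}

\begin{proof}
Take $\eta=1/(200k)$ in Lemma \ref{lem:ent} and use \eqref{eq:over}. With probability at least $1/4$, we have $\rho(X_{\le j})\le16e^{(j_0-j)/(400k)}$ for all $j\le|X|$. Hence $A=\{x:S(x)\le S_0\}$ has $P(A)\ge1/4$, where
\[
S_0=16e^{j_0/(400k)}\sum_{j\ge0}\big(re^{1/(400k)}\big)^{-j}<\infty
\]
does not depend on the deadline. The adversary stays silent until the deadline, and then shows the chain $X'$ of Lemma \ref{lem:forge}, which is independent of $X$. By symmetry,
\[
\pr(X'\succeq X)\ge\frac1{S_0}\iint_{A\times A}1_{\{x'\succeq x\}}\,P(dx)P(dx')\ge\frac{P(A)^2}{2S_0}\ge\frac1{32S_0}.\qedhere
\]
\end{proof}

\begin{corollary}[The optimal threshold]\label{cor:main}
Let $\beta^*(k)$ be the supremum of the shares $\beta$ for which some anonymous rule with overhead at most $k$ is secure. There is an absolute constant $C$ such that \eqref{eq:main} holds for all $k\ge1$.
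\end{corollary}

\begin{proof}
If $\beta\ge1/2-1/(2000k)$, then $\log(1/r)\le(1-2\beta)/\beta<1/(400k)$, and Theorem \ref{thm:low} applies. For $k\ge 2k_0$, the rule $\br(\lfloor k/2\rfloor)$ has overhead at most $k$ by the Appendix, and Theorem \ref{thm:sec} gives the lower bound. Smaller $k$ are covered by enlarging $C$.
\end{proof}

So every share below $1/2$ can be tolerated with finite overhead, but no single anonymous rule with finite overhead tolerates them all.

\subsection{Slowed-down voting}

Call a rule \emph{non-branching} if, in a silent run, each opened block is a child of the block opened before it. The waiting time for a block may depend in any way on the chain, so this covers every schedule for slowing down the vote.

We treat $\pol$ as a longest-chain protocol in continuous time, with fixed shares, no network delay and a new lottery at every block. If the initial volume is $N$, the volume at height $j-1$ is $N+j-1$. Up to a choice of time unit, a ticket $u$ on a block of that height gives a child after a wait of $u(N+j-1)^\al$. Honest bidders extend the first child to appear.

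\begin{proposition}[Slowing down does not help]\label{prop:poly}
The following hold.
\begin{itemize}
\item[(i)] No anonymous non-branching rule is secure when $\beta>1/(1+e)$.
\item[(ii)] Under $\pol$ with $\al\ge 0$, suppose that
\[
\beta>\frac{1+\al}{1+\al+e^{1+\al}} .
\]
Then a private chain from genesis reaches height $n$ before the honest chain does, with probability bounded away from zero as $n\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\varphi\ge0$ be integrable, with decreasing rearrangement $\varphi^*$. The maximum of $\varphi$ over a unit Poisson process has the law of $\varphi^*(E)$, where $E$ is standard exponential. For $0<\eta<1$, H\"older's inequality gives
\[
\ex\,\varphi^*(E)^\eta=\int_0^\infty\varphi^*(y)^\eta e^{-y}dy\le\Big(\int\varphi\Big)^\eta(1-\eta)^{1-\eta}.
\]
Let $V_0=1$, and let $V_j$ be the maximum of $\rho$ over the children of the $j$th opened block, or $0$ if there are none. It follows that $V_j^\eta(1-\eta)^{-(1-\eta)j}$ is a supermartingale. So with probability at least $1/2$,
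\[
\rho(X_{\le j})\le V_j\le2^{1/\eta}(1-\eta)^{j(1-\eta)/\eta}\qquad\text{for all }j\le|X|.
\]
Since $r>1/e$, we have $(1-\eta)^{(1-\eta)/\eta}<r$ for small $\eta$. We conclude as in Theorem \ref{thm:low}.

(ii) The honest chain reaches height $n$ at a time that is a sum of independent exponentials with means $(N+j-1)^\al$, $j\le n$. This time is asymptotic to $n^{1+\al}/(1+\al)$ in probability. By hypothesis we can choose $c$ with $e^{-1-\al}/r<c<1/(1+\al)$. Let $P$ be the law of the chain $x_j=c(n/j)^\al E_j$, $j\le n$, where the $E_j$ are independent standard exponentials. Its total wait $\sum_j x_j(N+j-1)^\al$ is asymptotic to $cn^{1+\al}$ in probability, so it is faster than the honest chain. Moreover,
\[
\rho(x_{\le j})=c^{-j}(j!/n^j)^\al e^{-(E_1+\dots+E_j)}\le c^{-j}(j!/j^j)^\al e^{-(E_1+\dots+E_j)} .
\]
The right side does not depend on $n$, and it equals $(ce^{1+\al})^{-j}e^{o(j)}$ almost surely. As $rce^{1+\al}>1$, there is $S_0$ with $P(S\le S_0)\ge1/2$ for all $n$. By Lemma \ref{lem:forge}, the adversary wins with probability at least $(1/2-o(1))/S_0$.
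\end{proof}

Part (i) recovers the $73\%$ bound of \cite{FK25}, here for an arbitrary comparison of tickets. The bound in (ii) decreases in $\al$, and is about $0.213$ for $\al=1$. The attacker accepts poor tickets while blocks are fast, which gives it many chains, and it spends this choice later when blocks are slow. A similar gain is known for branching random walks with time-dependent variance (\cite{FZ12}).

\section{Conclusions}\label{sc4}

A PoS chain can redraw its lottery at every block and still tolerate any dishonest share $1/2-\varepsilon$. For this it is sufficient, and among anonymous rules necessary, that the honest bidders extend on the order of $1/\varepsilon$ blocks per block of the ledger. Slowing down the vote cannot take the place of this branching.

Several questions remain. We have kept the shares and the dishonest coalition fixed. Rewards that compound along each fork, as in the urn model of \cite{TY22}, are not covered, and neither are incentives. Our lower bound does not apply to rules that also count votes from outside the chain, or that use the identities of the bidders. Finally, we do not know the best exponent in the settlement time, or whether $k(1/2-\beta^*(k))$ converges.

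\section{Appendix}

\subsection{The overhead of $\br(k)$}

We show that $\br(k)$ has overhead at most $2k$ for $k\ge k_0$, when the honest share is at least $1/2$. To match Section \ref{sc3}, count only the non-empty blocks. A ticket on such a block is a finite list of empty steps followed by a ticket in the sense of Section \ref{sc2}. The block is opened when it, or a block reached from it by empty steps, is first selected. In a silent run all honest bidders have the same view, and we let them break ties in the same way. Then at most $k$ blocks are opened per round.

Take $\lambda=1/2$ and $\beta=0$ in Section \ref{sc2}, as the silent adversary plays no role. With probability at least $3/4$, no bad interval starts at round $0$. In that case Proposition \ref{prop:grow}(i) and one empty step show that every selected block $b$ of round $t$ has $w(b)\ge k^{-9}a^t\ge k^{-9}3^{-t}$.

Let $\nu(b)$ be the number of empty steps on the chain of $b$. Sum $w(b)k^{\nu(b)}$ over all blocks of round $t$ that the bidders could form. In conditional mean, this sum grows by a factor of at most $1+\int f\le3$ per round. With probability at least $3/4$, it is therefore at most $4\cdot3^t$ for all $t$.

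Both events hold with probability at least $1/2$. Every selected block of round $t$ then has $k^{\nu(b)}\le4k^99^t$, so $\nu(b)\le10+t/2$, and its chain has at least $t/2-10$ tickets. If the $j$th ticket of the adopted chain belongs to round $t$, it was won on a selected block of round $t-1$. Hence $j-1\ge(t-1)/2-10$, and $Q_j\le kt\le2k(j+10)$. This is \eqref{eq:over} with $2k$ in place of $k$.

\end{document}
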